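\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\HH}{{\rm H}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\der}{{\rm der}}
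\newcommand{\step}[1]{\smallskip\noindent\underbar{#1}:}

\begin{document}

\title[Self-dual sheaves on the reductive Borel-Serre compactification]{Kostant modules and self-dual sheaves on the reductive Borel-Serre compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stratified space is an $L$-space if it carries a Verdier self-dual complex lying between its two middle perversity intersection complexes. Banagl and Kulkarni proved that the reductive Borel-Serre compactification of a Hilbert modular surface is an $L$-space, and further examples have been expected in higher rank. We decide the question for every irreducible arithmetic locally symmetric space: the compactification is an $L$-space if and only if there is no obstruction along the strata of the maximal parabolic subgroups.

For equal-rank groups, and for all groups of $\Q$-rank at least three, we turn this into a condition on the Weyl group. The answer is positive for all Siegel and Hilbert-Siegel modular varieties. Among locally symmetric varieties, it is negative for exactly three families, and even these carry a self-dual complex if duality is taken in the hermitian sense.
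\end{abstract}

\maketitle

\setcounter{tocdepth}{3}
\tableofcontents

\subsection*{Introduction}

Let $Y$ be a compact oriented stratified pseudomanifold. M.~Goresky and R.~MacPherson \cite{GM} attach to $Y$ two intersection complexes of middle perversity, which Verdier duality exchanges. They coincide if all strata have even codimension, or more generally if $Y$ is a Witt space \cite{Si}. When they differ, one can ask for a self-dual complex lying between them. M.~Banagl \cite{Ba1}, building on an idea of J.~Cheeger \cite{Ch}, showed that such a complex is obtained by choosing, along each stratum of odd codimension, a flat Lagrangian subspace in the middle cohomology of the link. If this can be done, $Y$ is called an \emph{$L$-space}. It then has a signature and $L$-classes \cite{CS,Ba2}. For Thom-Mather spaces, $L$-spaces are the same as Cheeger spaces \cite{ABLMP}, for which there are a signature operator and higher signatures \cite{ALMP}. It is difficult to recognize an $L$-space of large depth, because the obstruction along a stratum depends on the choices made along all the larger ones.

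A basic example with strata of odd codimension is S.~Zucker's reductive Borel-Serre compactification $\hX$ of an arithmetic locally symmetric space $X=\Gamma\backslash D$ \cite{Zu}. Its depth is the $\Q$-rank of the underlying group $\bG$. Banagl and R.~Kulkarni \cite{BK} proved that $\hX$ is an $L$-space when $X$ is a Hilbert modular surface, where the depth is one. To our knowledge, this is the only family that has been treated. In the introduction of \cite{ALMP}, P.~Albin, E.~Leichtnam, R.~Mazzeo and P.~Piazza express the expectation that locally symmetric spaces of higher $\Q$-rank give further examples. In this article we determine which ones do.

Section \ref{sect:sd} reviews self-dual sheaves, with real or hermitian duality. Section \ref{sect:rbs} recalls the local structure of $\hX$ and Kostant's description of the cohomology of a nilpotent radical $\fn_P$. Poincar\'e duality permutes the irreducible constituents of that cohomology, which we call Kostant modules. In \S\ref{subsect:kostant} we single out two conditions, (A) and (B), on a parabolic subgroup. If both fail, no Kostant module is dual to itself or to its complex conjugate.

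In Section \ref{sect:hecke} we consider complexes given at all levels $\Gamma$ at once, with pull-back morphisms for the elements of $\bG(\Q)$. The cohomology of the link of the stratum of $\bP$ then becomes a representation of $\bP(\Q)$. We prove that its composition factors are Kostant modules, whatever equivariant truncations were made along the larger strata. Their multiplicities and degrees will not be needed.

Our main result, Theorem \ref{thm:main}, occupies Section \ref{sect:main}. We take $\bG$ simple over $\Q$. If no proper parabolic $\Q$-subgroup satisfies (A) or (B), then $\hX$ is an $L$-space. The converse holds for equal-rank groups and for all groups of $\Q$-rank at least three. For every $\bG$, the space $\hX$ is an $L$-space if and only if flat Lagrangians exist along the strata of the maximal parabolic subgroups, whose links are nilmanifolds. Thus all Siegel and Hilbert-Siegel modular varieties give $L$-spaces, while $\mathbf{SL}_n$ does not for $n\geq 3$. Among locally symmetric varieties the exceptions are certain unitary groups, the orthogonal groups of signature $(m,2)$ with $4\,|\,m$, and certain forms of $E_6$ (Corollary \ref{cor:herm}). With hermitian duality there are no exceptions among them.

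Two cases with a torus as link show what is at stake. For a Hilbert modular surface, $\HH^1(\fn_P,\R)$ is the sum of two characters of the Levi quotient. Duality exchanges them, and either one is a flat Lagrangian. For the stabilizer of an isotropic line in $SO(4,2)$, the space $\HH^2(\fn_P,\R)$ is the second exterior power of Minkowski space. It is irreducible under $SO(3,1)$, so there is no flat Lagrangian.

Several ingredients come from earlier work on the cohomology of $\hX$. That local cohomology should be treated as a module over the Levi quotient, and not merely over its arithmetic subgroup, is the principle behind weighted cohomology \cite{GHM} and L.~Saper's $\mathcal{L}$-modules \cite{Sa}. The use of Hecke maps to produce such an action goes back to E.~Looijenga \cite{Lo}. Conjugate self-dual Kostant modules appear in the work of A.~Borel and W.~Casselman on $L^2$-cohomology \cite{BC}, and in \cite{Sa}.

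{\footnotesize
\subsubsection*{Notation and conventions}
The field of coefficients $\Lambda$ is $\R$ or $\C$. A bar denotes complex conjugation, and can be ignored when $\Lambda=\R$. Complexes of sheaves are objects of the bounded constructible derived category for the given stratification, and all functors on them are derived; see \cite[V]{Bo2} for this formalism. Intersection complexes are placed in degree $0$ on the open stratum. Algebraic groups are written in boldface, and their groups of real points in italics.\par}

\section{Self-dual sheaves on stratified spaces}
\label{sect:sd}

\subsection{Review of the definitions}
Let $Y$ be an oriented stratified pseudomanifold of dimension $n$ whose links are connected. We write $Z_k$ for the union of the strata of codimension $k$, and $U_k$ for the union of those of codimension less than $k$. Thus $U_2=Z_0$ is the regular part. Once $k\geq 2$ is fixed, we use the inclusions
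$$U_k\overset{u}{\longrightarrow}U_{k+1}\overset{i}{\longleftarrow}Z_k.$$
Let $\omega$ be the dualizing complex shifted by $[-n]$, on $Y$ or on an open subset, and put $\DD A=\underline{\rm Hom}(\overline{A},\omega)$. The orientation identifies $\omega_{|U_2}$ with $\Lambda$. If $\cO_k$ is the orientation sheaf of $Z_k$, then $i^!\omega=\cO_k[-k]$, and there is a distinguished triangle on $U_{k+1}$
\begin{equation}
\label{eq:omega}
\omega\longrightarrow u_*\omega\longrightarrow i_*\cO_k[1-k]\longrightarrow .
\end{equation}
The stalk of $\cH^a(\omega)$ at a point of $Z_k$ is the reduced homology of the link in degree $k-1-a$. It vanishes for $a\geq k-1$. Hence \eqref{eq:omega} identifies $\cO_k$ with $\cH^{k-1}(i^*u_*\omega)$.

\begin{definition}
\label{defn:sd}
A \emph{self-dual sheaf} on $U_k$ is a complex $S$, with an identification $S_{|U_2}=\Lambda$, such that:
\begin{enumerate}
\item[(a)] $\cH^a(S)=0$ for $a<0$, and $\cH^a(S)_{|Z_l}=0$ for $2\leq l<k$ and $2a\geq l$;
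\item[(b)] the multiplication $\Lambda\otimes\overline{\Lambda}\to\Lambda$ on $U_2$ extends to a pairing $\mu:S\otimes\overline{S}\to\omega$ which induces an isomorphism $S\simeq\DD S$.
\end{enumerate}
We say that $Y$ is an \emph{$L$-space} if it carries a self-dual sheaf with $\Lambda=\R$.
\end{definition}

\begin{lemma}
\label{lemma:unique}
Let $A$ be a complex on $U_k$ such that $\cH^a(A)_{|Z_l}=0$ for $2\leq l<k$ and $a\geq l$. A morphism $A\to\omega$ is determined by its restriction to $U_2$.
\end{lemma}

\begin{proof}
A morphism over $U_{l+1}$ that vanishes over $U_l$ comes from a morphism $A_{|Z_l}\to\cO_l[-l]$. The latter is zero for degree reasons.
\end{proof}

The lemma applies to $A=S\otimes\overline{S}$. So $\mu$ is unique, and in particular it is symmetric (hermitian if $\Lambda=\C$). Up to the shift by $[n]$, the self-dual sheaves with $\Lambda=\R$ are therefore the objects of the category $SD(Y)$ of \cite{Ba1}.

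\subsection{Extension across a stratum}

\begin{definition}
\label{defn:trunc}
Let $A$ be a complex on $U_k$, let $K=i^*u_*A$, and let $\cL\subset\cH^s(K)$ be a local subsystem for some integer $s$. An \emph{$(s,\cL)$-truncation} of $A$ is a morphism $A'\to u_*A$ on $U_{k+1}$ which is invertible over $U_k$, and which identifies $\cH^a(i^*A')$ with $\cH^a(K)$ for $a<s$, with $\cL$ for $a=s$, and with $0$ for $a>s$.
\end{definition}

Truncations exist. Indeed, let $K'\subset\tau_{\leq s}K$ be the subcomplex obtained by keeping, in degree $s$, the cocycles with class in $\cL$. One takes for $A'$ the homotopy fiber of $u_*A\to i_*(K/K')$. For instance, the first arrow of \eqref{eq:omega} is a $(k-1,0)$-truncation.

Let $S$ be a self-dual sheaf on $U_k$ and $K=i^*u_*S$. The cup product followed by $\mu$ gives pairings
\begin{equation}
\label{eq:pairing}
\cH^a(K)\otimes\overline{\cH^{k-1-a}(K)}\longrightarrow\cH^{k-1}(i^*u_*\omega)=\cO_k.
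\end{equation}
On stalks, this is Poincar\'e-Verdier duality for the link, so these pairings are perfect. Up to sign, they are also obtained by applying $i^!$ to $u_!S\simeq\DD u_*S$, which gives
\begin{equation}
\label{eq:pairing2}
K[-1]\simeq i^!u_!S\simeq\underline{\rm Hom}(\overline{K},\cO_k[-k]).
\end{equation}
If $k=2s+1$, then \eqref{eq:pairing} is a $(-1)^s$-hermitian form on $\cH^s(K)$. A local subsystem is \emph{Lagrangian} if it equals its orthogonal. For $\Lambda=\R$ the next result is due to Banagl \cite[Ch.~2]{Ba1}. We give a proof that covers both fields.

\begin{proposition}
\label{prop:extension}
Let $S$ be a self-dual sheaf on $U_k$.
\begin{enumerate}
\item[(a)] If $k=2s$, an $(s,0)$-truncation of $S$ is a self-dual sheaf.
\item[(b)] If $k=2s+1$ and $\cL\subset\cH^s(K)$ is Lagrangian, an $(s,\cL)$-truncation of $S$ is a self-dual sheaf.
\item[(c)] If $k=2s+1$ and $S$ extends to a self-dual sheaf on $U_{k+1}$, then $\cH^s(K)$ has a Lagrangian local subsystem.
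\end{enumerate}
\end{proposition}

\begin{proof}
Let $S'$ be any extension of $S$, and let $d:S'\to\DD S'$ extend $S\simeq\DD S$. The two compositions
$$u_!S\to S'\overset{d}{\to}\DD S'\qquad\text{and}\qquad u_!S\simeq\DD u_*S\to\DD S'$$
agree over $U_k$, so they are equal. Let $E^a$ be the image of $\cH^a(i^*S')$ in $\cH^a(K)$. Applying $i^!$, we obtain morphisms
\begin{equation}
\label{eq:two-maps}
\cH^a(K)\longrightarrow\cH^{a+1}(i^!S')\overset{d}{\longrightarrow}\underline{\rm Hom}\big(\overline{\cH^{k-1-a}(i^*S')},\cO_k\big).
\end{equation}
The first one has kernel $E^a$. By \eqref{eq:pairing2}, the composition has kernel $(E^{k-1-a})^{\perp}$. If $d$ is invertible, these kernels agree, which proves (c).

Now let $S'$ be the truncation in (a) or (b). It satisfies Definition \ref{defn:sd}(a). The complex $i^*(S'\otimes\overline{S'})$ lies in degrees at most $k-1$, and its cohomology in degree $k-1$ is $0$ or $\cL\otimes\overline{\cL}$. Since $\cL$ is isotropic, the composition
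$$S'\otimes\overline{S'}\longrightarrow u_*\omega\longrightarrow i_*\cO_k[1-k]$$
vanishes. By \eqref{eq:omega}, $\mu$ extends to $S'$, and we get a morphism $d$ as above. The maps $\cH^a(i^*S')\to\cH^a(K)$ are injective for all $a$. So the first arrow and the composition in \eqref{eq:two-maps} are both surjective. They have the same kernel, because $E^a=(E^{k-1-a})^{\perp}$ for all $a$. Thus $i^!d$ is invertible, and so is $d$.
\end{proof}

\section{The reductive Borel-Serre compactification}
\label{sect:rbs}

\subsection{Strata and their neighborhoods}
\label{subsect:strata}
\emph{For the facts recalled here, see \cite{BS}, \cite[\S 4]{Zu} and \cite[\S\S 7--8]{GHM}; the maps between levels are also described in \cite[\S 3.2]{AZ}.}

Let $F$ be a number field, $\bH$ a connected absolutely almost simple $F$-group, and $\bG={\rm Res}_{F/\Q}\bH$. Up to isogeny, every almost simple $\Q$-group is of this form. Let $D$ be the symmetric space of $G$, with a fixed orientation. By a \emph{level} we mean a neat arithmetic subgroup $\Gamma\subset\bG(\Q)$ that preserves this orientation. Every arithmetic subgroup contains a level, and the set of levels is stable under finite intersections and under conjugation by $\bG(\Q)$.

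For a parabolic $\Q$-subgroup $\bP$, we denote by $\bN_P$ its unipotent radical, by $\fn_P$ the Lie algebra of $N_P$, and by $\bL_P=\bP/\bN_P$ its Levi quotient. Let $r(P)$ be the $\Q$-rank of the center of $\bL_P$. We write $\Gamma_{N_P}=\Gamma\cap N_P$ and $\Gamma_{L_P}=(\Gamma\cap P)/\Gamma_{N_P}$. The horospherical decomposition is
$$D\simeq N_P\times\R_{>0}^{r(P)}\times D_P,$$
where $D_P$ is a contractible homogeneous space of $L_P$.

The reductive Borel-Serre compactification $\hX_\Gamma$ of $\Gamma\backslash D$ is a compact oriented stratified pseudomanifold with connected links. Its strata are the manifolds $X_P=\Gamma_{L_P}\backslash D_P$, where $\bP$ runs through the $\Gamma$-conjugacy classes of parabolic $\Q$-subgroups, including $\bG$. We always use this stratification. The codimension of $X_P$ is
$$k(P)=\dim N_P+r(P).$$
We need two further facts.

\begin{enumerate}
\item[\textbf{R1)}] Let $x\in D_P$. Its image in $\hX_\Gamma$ has a fundamental system of neighborhoods indexed by small balls $B\subset D_P$ around $x$ and large real numbers $t$. Such a neighborhood meets exactly the strata $X_Q$ with $\bQ\supset\bP$, and these strata are distinct. Its intersection with $X_Q$ is $\Theta\backslash\Omega$, where $\Theta=\Gamma_{N_P}/\Gamma_{N_Q}$ and
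$$\Omega=(N_P/N_Q)\times(t,\infty)^{r(P)-r(Q)}\times B\;\subset\;D_Q.$$

\item[\textbf{R2)}] If $g\in\bG(\Q)$ and $g\Gamma'g^{-1}\subset\Gamma$, the action of $g$ on $D$ induces a continuous map $g:\hX_{\Gamma'}\to\hX_\Gamma$. On strata, it is given by the natural maps $D_P\to D_{gPg^{-1}}$. If $g\in\bP(\Q)$, it carries a sufficiently small set $\Omega$ attached to $x$ into any given one attached to $gx$.
\end{enumerate}

We call the maps in \textbf{R2)} \emph{Hecke maps}. If $\bP$ is maximal, the link of $X_P$ is the nilmanifold $\Gamma_{N_P}\backslash N_P$. It lies in the open stratum, and the monodromy on its cohomology is given by conjugation.

\subsection{Kostant modules}
\label{subsect:kostant}
Let $\Delta$ be the set of simple roots of $\bG_\C$, let $W$ be its Weyl group, $w_0$ the longest element, and $\rho$ the half-sum of the positive roots. Complex conjugation acts on the based root datum through an involution $c$, the $*$-action of \cite{Ti1}. The group $G$ has a compact maximal torus if and only if $w_0c=-1$. In that case we say that $\bG$ has \emph{equal rank}. This holds when $D$ is hermitian.

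Let $\bP$ be a parabolic $\Q$-subgroup and $I\subset\Delta$ the set of simple roots of $\bL_P$. Let $W_I$ be the Weyl group of $\bL_P$ and $w_I$ its longest element. The character $\delta_P=\det\fn_P$ has weight $\rho+w_I\rho$. This weight is dominant, it is fixed by $W_I$ and by $c$, and the simple roots orthogonal to it are those in $I$.

\begin{definition}
A \emph{Kostant module} for $\bP$ is an irreducible complex representation $V_\lambda$ of $\bL_P$ with highest weight $\lambda-\rho$, where $\lambda\in W\rho$ is dominant for $I$.
\end{definition}

As $\bP(\Q)$ is Zariski dense in $\bP$, Kostant modules remain irreducible and pairwise non-isomorphic as representations of $\bP(\Q)$. We use the following classical theorems.

\begin{enumerate}
\item[\textbf{K1)}] (Kostant \cite{Ko}) The $\bL_P$-module $\HH^*(\fn_P,\C)$ is the direct sum of the Kostant modules for $\bP$, each taken once. If $\bQ\supset\bP$ and $V_\lambda$ is a Kostant module for $\bQ$, then $\HH^*(\fn_P/\fn_Q,V_\lambda)$ is a direct sum of Kostant modules $V_{w\lambda}$ for $\bP$.

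\item[\textbf{K2)}] (van Est \cite{vE}) Let $\mathbf{U}$ be a unipotent $\Q$-group, $\Theta\subset\mathbf{U}(\Q)$ an arithmetic subgroup and $V$ an algebraic representation. The inclusion of invariant differential forms gives an isomorphism $\HH^*({\rm Lie}\,U,V)\simeq\HH^*(\Theta,V)$, which is functorial in the triple $(\mathbf{U},\Theta,V)$.
\end{enumerate}

For a representation $V$ of $\bL_P$, put $V^\dagger=V^\vee\otimes\delta_P^{-1}$. The dual and the complex conjugate of a module of highest weight $\nu$ have highest weights $-w_I\nu$ and $c\nu$ (for the latter, see \cite{Ti2}). Therefore
\begin{equation}
\label{eq:dagger}
V_\lambda^\dagger\simeq V_{-w_I\lambda}\qquad\text{and}\qquad\overline{V_\lambda}\simeq V_{c\lambda}.
\end{equation}
We consider two conditions on $\bP$:
\begin{enumerate}
\item[(A)] the subgroup $W_I$ contains a $W$-conjugate of $w_0$;
\item[(B)] the coset $W_Ic$ contains a $W$-conjugate of $w_0c$.
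\end{enumerate}
Both pass from $\bP$ to the parabolic $\Q$-subgroups containing it.

\begin{lemma}
\label{lemma:AB}
\begin{enumerate}
\item[(a)] There is a Kostant module $V$ with $V^\dagger\simeq V$ if and only if \emph{(A)} holds. For such a $V=V_\lambda$, the weight $\lambda$ lies in the span of $I$.
\item[(b)] If there is a Kostant module $V$ with $V^\dagger\simeq\overline{V}$, then \emph{(B)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=w\rho$. If $w_I\lambda=-\lambda$, then $w^{-1}w_Iw$ sends $\rho$ to $-\rho$, so it is $w_0$. Moreover $2\lambda=\lambda-w_I\lambda$ lies in the span of $I$. Conversely, suppose $ww_0w^{-1}\in W_I$. The orbit $W_Iw\rho$ is then stable under $-1$, and its $I$-dominant element $\lambda$ satisfies $w_I\lambda=-\lambda$. For (b), the equality $w_Ic\lambda=-\lambda$ shows that $w^{-1}w_Icw\in Wc$ sends $\rho$ to $-\rho$. So it is $w_0c$.
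\end{proof}

The root system of $\bG$ is a sum of copies of that of $\bH$, indexed by the embeddings $\sigma:F\to\C$. Condition (A) can be tested on any one copy. If $\sigma$ is real, $c$ preserves the corresponding copy and acts on it by a diagram automorphism $c_\sigma$. If $\bP$ is proper, the component of $\delta_P$ in this copy is non-zero, and it is fixed by $W_Ic$. We record the consequence:
\begin{equation}
\label{eq:B-real}
\text{if a proper $\bP$ satisfies (B), then $w_0c_\sigma\neq-1$ for every real $\sigma$.}
\end{equation}
In particular, no proper $\bP$ satisfies (B) when $\bG$ has equal rank.

\begin{lemma}
\label{lemma:list}
Let $I$ be a proper subset of the simple roots of an irreducible root system. Then $W_I$ contains a conjugate of $w_0$ exactly in the following cases:
\begin{enumerate}
\item[(1)] the type is $A_{n-1}$, and $W_I=\mathfrak{S}_{n_1}\times\cdots\times\mathfrak{S}_{n_p}$ with $n_1+\cdots+n_p=n$ and at most one $n_j$ odd;
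\item[(2)] the type is $D_n$ with $n\geq5$ odd, and $I$ is the subdiagram $D_{n-1}$;
\item[(3)] the type is $E_6$, and $I$ is a subdiagram $D_4$ or $D_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W_I$ fixes a non-zero vector, we need $w_0\neq-1$. This leaves the three types listed. In type $A_{n-1}$, the conjugates of $w_0$ are the involutions with at most one fixed point, which gives (1).

In the other two types, let $\Phi^0$ be the set of roots with $w_0\alpha=-\alpha$. These are the roots fixed by the diagram automorphism, so $\Phi^0$ has type $D_{n-1}$ or $D_4$. They are also the roots orthogonal to the fixed space of $w_0$. Hence $w_0$ lies in the Weyl group of $\Phi^0$, and $\Phi^0$ is conjugate to the subsystem spanned by the unique subdiagram $J$ of that type. So the condition holds if $I\supset J$. Conversely, if $ww_0w^{-1}\in W_I$, the roots in $w\Phi^0$ lie in the span of $I$. A root system of type $A$ contains no $D_4$, and this forces $I\supset J$.
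\end{proof}

\section{Hecke systems of sheaves}
\label{sect:hecke}

\subsection{Hecke systems and Kostant systems}
The subsets $U_k$ and $Z_k$ of $\hX_\Gamma$ are now considered for all levels simultaneously. They are compatible with inverse images under Hecke maps. We denote by $j_k$ and $\iota_k$ their inclusions in $\hX_\Gamma$.

\begin{definition}
A \emph{Hecke system} on $U_k$ (resp.~on $Z_k$, on $\hX$) consists of a complex $A_\Gamma$ on that space for each level $\Gamma$, and of a morphism $\varphi_g:g^*A_\Gamma\to A_{\Gamma'}$ for each Hecke map $g:\hX_{\Gamma'}\to\hX_\Gamma$. We require compatibility with identities and with composition in the derived category.
\end{definition}

A morphism of Hecke systems is a family of morphisms commuting with the $\varphi_g$. An \emph{exact triangle} is a sequence of such morphisms $A\to B\to C\to A[1]$ that is distinguished at each level. Restrictions, tensor products, the truncations $\tau_{\leq a}$ and cohomology sheaves of Hecke systems are Hecke systems. So are direct images along the above inclusions, by means of the base change morphisms. Direct images preserve exact triangles, and an exact triangle yields a long exact sequence of Hecke systems of sheaves.

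Let $\cF$ be a Hecke system of local systems on $Z_k$, and let $k(P)=k$. Denote by $\cF_\Gamma(P)$ the space of sections of the pull-back of $\cF_\Gamma$ to $D_P$. Then $\varphi_g$ induces a map $\cF_\Gamma(gPg^{-1})\to\cF_{\Gamma'}(P)$. It is invertible when $\Gamma=g\Gamma'g^{-1}$. So all the $\varphi_g$ are invertible once this holds for the inclusions $\Gamma'\subset\Gamma$. In that case the spaces $\cF_\Gamma(P)$ are identified with a single space $\cF(P)$. We let $g\in\bP(\Q)$ act on it by $\varphi_g^{-1}$. This action extends the monodromy of $\cF_\Gamma$ on $X_P$, for every $\Gamma$.

\begin{definition}
We call $\cF$ a \emph{Kostant system} if all the $\varphi_g$ are invertible and, for each $\bP$ with $k(P)=k$, the composition factors of the $\bP(\Q)$-module $\cF(P)\otimes_\Lambda\C$ are Kostant modules.
\end{definition}

\begin{remark}
\label{rem:kostant}
Two properties follow directly from the definition.

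(a) In an exact sequence $\cF_1\to\cF_2\to\cF_3\to\cF_4\to\cF_5$ of Hecke systems of local systems, $\cF_3$ is a Kostant system if the other four are. This is the five lemma.

(b) Let $\cF$ be a Kostant system. Choose one $\bP$ in each $\bG(\Q)$-conjugacy class with $k(P)=k$, and a $\bP(\Q)$-stable subspace of $\cF(P)$. Since $\bP$ is its own normalizer, these subspaces can be transported unambiguously by the $\varphi_g$. They define a Kostant subsystem $\cL\subset\cF$, and $\cF/\cL$ is a Kostant system too.
\end{remark}

\subsection{Direct image from a stratum}

\begin{proposition}
\label{prop:direct}
Let $\cF$ be a Kostant system on $Z_l$ and let $k>l$. Then $\cH^q(\iota_{l*}\cF)_{|Z_k}$ is a Kostant system for every $q$. Its composition factors at $\bP$ occur in the modules $\HH^q(\fn_P/\fn_Q,V)$, where $\bQ\supset\bP$, $k(Q)=l$, and $V$ is a composition factor of $\cF(Q)\otimes_\Lambda\C$.
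\end{proposition}

\begin{proof}
We may take $\Lambda=\C$. Put $\mathcal{E}=\cH^q(\iota_{l*}\cF)_{|Z_k}$ and fix $\bP$ with $k(P)=k$.

\step{Step 1} We express $\mathcal{E}_\Gamma(P)$ by group cohomology. Let $\bQ\supset\bP$ with $k(Q)=l$, and use the notation of \textbf{R1)}. The group $\Theta$ acts freely and properly on the contractible spaces $\Omega\subset D_Q$. Hence restriction gives an isomorphism
$$\HH^q(\Theta,\cF(Q))=\HH^q(\Theta\backslash D_Q,\cF_\Gamma)\overset{\sim}{\longrightarrow}\HH^q(\Theta\backslash\Omega,\cF_\Gamma).$$
These restrictions are compatible as $x$, $B$ and $t$ vary. So a class on the left defines a section of $\mathcal{E}_\Gamma$ over $D_P$, and we obtain
\begin{equation}
\label{eq:group-coh}
\mathcal{E}_\Gamma(P)\simeq\bigoplus_{\bQ\supset\bP,\;k(Q)=l}\HH^q(\Gamma_{N_P}/\Gamma_{N_Q},\cF(Q)).
\end{equation}
Let $g\in\bP(\Q)$ with $g\Gamma'g^{-1}\subset\Gamma$, and let $\Theta'$ be the analogue of $\Theta$ for $\Gamma'$. The base change morphism is the pull-back of classes on the sets $\Theta\backslash\Omega$. By \textbf{R2)}, it is computed by the map $g:\Theta'\backslash D_Q\to\Theta\backslash D_Q$. Thus, under \eqref{eq:group-coh}, $\varphi_g$ is the map induced by conjugation $\Theta'\to\Theta$ and by the action of $g^{-1}$ on $\cF(Q)$.

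\step{Step 2} This description makes sense for every $\bQ(\Q)$-subquotient of $\cF(Q)$, compatibly with long exact sequences. For a composition factor $V$, the group $\HH^q(\Theta,V)$ is $\HH^q(\fn_P/\fn_Q,V)$ by \textbf{K2)}. It does not change when $\Gamma$ shrinks, and $\bP(\Q)$ acts on it through the algebraic action of $\bL_P$. By \textbf{K1)}, it is a sum of Kostant modules. We conclude by induction on the length of the subquotient, using the five lemma.
\end{proof}

\subsection{Truncation of Hecke systems}

\begin{definition}
A Hecke system $A$ on $U_k$ is \emph{admissible} if $\cH^q(j_{k*}A)_{|Z_m}$ is a Kostant system for all $q$ and all $m\geq k$.
\end{definition}

The constant sheaves $\Lambda$ on $U_2=Z_0$ form a Kostant system, the trivial representation being the Kostant module for $\bG$. They are admissible by Proposition \ref{prop:direct}.

\begin{proposition}
\label{prop:trunc}
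Let $A$ be an admissible Hecke system on $U_k$, and let $\cL$ be a Kostant subsystem of $\cH^s(i^*u_*A)$. For each level, let $A'_\Gamma$ be an $(s,\cL_\Gamma)$-truncation of $A_\Gamma$. Then the $A'_\Gamma$ form an admissible Hecke system on $U_{k+1}$, and there is an exact triangle of Hecke systems
\begin{equation}
\label{eq:triangle}
A'\longrightarrow u_*A\longrightarrow i_*C\longrightarrow A'[1].
\end{equation}
\end{proposition}

\begin{proof}
Choose a distinguished triangle \eqref{eq:triangle} at each level. The complex $i^*A'_\Gamma$ lies in degrees at most $s$, and $C_\Gamma$ lies in degrees at least $s$. For a Hecke map $g$, a morphism $g^*A'_\Gamma\to i_*C_{\Gamma'}$ is therefore determined by its effect on $\cH^s$ along $Z_k$. Moreover, every morphism $g^*A'_\Gamma\to i_*C_{\Gamma'}[-1]$ is zero. As $\cL$ is a subsystem, the composition
$$g^*A'_\Gamma\longrightarrow g^*u_*A_\Gamma\overset{\varphi_g}{\longrightarrow}u_*A_{\Gamma'}\longrightarrow i_*C_{\Gamma'}$$
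vanishes. By \cite[Prop.~1.1.9]{BBD}, $\varphi_g$ extends uniquely to a morphism of triangles. Uniqueness gives the compatibility with composition. So \eqref{eq:triangle} is an exact triangle of Hecke systems.

The cohomology sheaves of $C$ are $\cH^s(i^*u_*A)/\cL$ and the $\cH^a(i^*u_*A)$ with $a>s$. All are Kostant systems. Apply Proposition \ref{prop:direct} to them, and Remark \ref{rem:kostant}(a) to the triangles relating the $\tau_{\leq a}C$. It follows that $\cH^q(\iota_{k*}C)_{|Z_m}$ is a Kostant system for all $q$ and all $m>k$. The exact triangle
\begin{equation}
\label{eq:pushed}
j_{k+1\,*}A'\longrightarrow j_{k*}A\longrightarrow\iota_{k*}C\longrightarrow
\end{equation}
and Remark \ref{rem:kostant}(a) now show that $A'$ is admissible.
\end{proof}

Starting from the constant system, we apply this to the triangles \eqref{eq:omega}. Thus $\omega$ is an admissible Hecke system on each $U_k$, and the $\cO_k$ are Kostant systems.

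\begin{corollary}
\label{cor:orientation}
If $k(P)=k\geq2$, then $\bP(\Q)$ acts on $\cO_k(P)$ by the character $\delta_P^{-1}$.
\end{corollary}

\begin{proof}
Set $\cO_0=\Lambda$, so that the assertion holds for $k=0$, and use induction on $k$. We have $\cO_k=\cH^{k-1}(j_{k*}\omega)_{|Z_k}$. For $2\leq l<k$, the triangle \eqref{eq:pushed} gives an exact sequence
$$\cH^{k-1-l}(\iota_{l*}\cO_l)\longrightarrow\cH^{k-1}(j_{l+1\,*}\omega)\longrightarrow\cH^{k-1}(j_{l*}\omega).$$
Also $j_{2*}\omega=\iota_{0*}\cO_0$. By Proposition \ref{prop:direct}, the character $\cO_k(P)$ occurs in the module $\HH^{k-1-k(Q)}(\fn_P/\fn_Q,\delta_Q^{-1})$ for some $\bQ\supsetneq\bP$. But
$$k-1-k(Q)=\dim(\fn_P/\fn_Q)+r(P)-r(Q)-1\;\geq\;\dim(\fn_P/\fn_Q).$$
So this is the top cohomology group, namely $\delta_Q^{-1}\otimes\det(\fn_P/\fn_Q)^{-1}=\delta_P^{-1}$.
\end{proof}

\section{Application to the existence of self-dual sheaves}
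\label{sect:main}

\subsection{The Main Theorem and its consequences}
We keep the notation of Section \ref{sect:rbs}.

\begin{theorem}
\label{thm:main}
Let $\bG={\rm Res}_{F/\Q}\bH$ and let $\Gamma$ be a level. Consider the following statements.
\begin{enumerate}
\item[(i)] $\hX_\Gamma$ is an $L$-space.
\item[(ii)] For every maximal parabolic $\Q$-subgroup $\bP$ such that $\dim N_P=2s$ is even, $\HH^s(\fn_P,\R)$ has a $\Gamma_{L_P}$-stable subspace that is Lagrangian for the cup product.
\item[(iii)] No proper parabolic $\Q$-subgroup satisfies \emph{(A)} or \emph{(B)}.
\end{enumerate}
They are related as follows.
\begin{enumerate}
\item[(a)] Statement \emph{(iii)} implies \emph{(i)}, and the self-dual sheaves at the various levels can be chosen to form a Hecke system. With $\Lambda=\C$, such a system exists as soon as no proper parabolic $\Q$-subgroup satisfies \emph{(B)}.
\item[(b)] Statements \emph{(i)} and \emph{(ii)} are always equivalent.
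\item[(c)] All three are equivalent if $\bG$ has equal rank, or if ${\rm rk}_\Q\,\bG\geq3$, or if ${\rm rk}_\Q\,\bG=2$ and $F$ has a real place.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:split}
If $F$ has a real place and $\bH$ has type $A_1$, $B_n$, $C_n$, $E_7$, $E_8$, $F_4$ or $G_2$, then $\hX_\Gamma$ is an $L$-space. If $\bG$ is split over $\Q$, then $\hX_\Gamma$ is an $L$-space if and only if $-1\in W$.
\end{corollary}

\begin{proof}
If $w_0=-1$ and $c_\sigma=1$ for some real $\sigma$, then (iii) holds by Lemma \ref{lemma:list} and \eqref{eq:B-real}. If $\bG$ is split and $w_0\neq-1$, the rank is at least two and Lemma \ref{lemma:list} provides a proper $\bP$ satisfying (A).
\end{proof}

\begin{corollary}
\label{cor:herm}
Suppose that $\bG$ has equal rank; for example, that $\Gamma\backslash D$ is a locally symmetric variety. Then $\hX_\Gamma$ carries a self-dual sheaf with $\Lambda=\C$. It fails to be an $L$-space exactly when $\bH$ is isogenous to one of the following:
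\begin{enumerate}
\item[(1)] the special unitary group of a hermitian form of Witt index $e\geq1$, over a division algebra of degree $d$ with an involution of the second kind, where $e\geq2$ or $d$ is even;
\item[(2)] the special orthogonal group of an isotropic quadratic form in $2n$ variables, with $n\geq5$ odd;
\item[(3)] a group of type $E_6$ having a parabolic $F$-subgroup with Levi quotient of type $D_4$.
\end{enumerate}
\end{corollary}

\begin{proof}
No proper $\bP$ satisfies (B), so we must decide when one satisfies (A). In the types of Lemma \ref{lemma:list}, we have $c=-w_0\neq1$, and $\bH$ is an outer form. We compare that lemma with the classification in \cite{Ti1}. In type $A_{n-1}$, the maximal parabolic $F$-subgroups have blocks of sizes $(ad,n-2ad,ad)$ with $1\leq a\leq e$, and (A) says that $ad$ is even. In type $D_n$, a parabolic subgroup of type $D_{n-1}$ is defined over $F$ exactly in case (2). In outer type $E_6$, the two subdiagrams $D_5$ are exchanged by the Galois group, which leaves $D_4$.
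\end{proof}

\begin{remark}
For a rational quadratic form of signature $(m,2)$ with $m\geq3$, we find that $\hX_\Gamma$ is an $L$-space if and only if $4\nmid m$. (The case $m=4$ falls under (1).) So, at a level, the period spaces of polarized K3 surfaces give $L$-spaces and the period space of cubic fourfolds does not. The $L$-spaces obtained above are in general not Witt spaces. For instance, if $\bG=\mathbf{Sp}_{2g}$ and $g(g+1)/2$ is even, the Siegel parabolic subgroup gives a stratum of odd codimension whose link is a torus.
\end{remark}

\begin{remark}
Some hypothesis is needed in part (c) of the theorem. For $\mathbf{SL}_2$ over an imaginary quadratic field, the Borel subgroup satisfies (B). Yet the singular strata are points with link a $2$-torus, so (ii) holds.
\end{remark}

\subsection{Proof of the Main Theorem}

\subsubsection{Construction of the sheaves}
We begin with a standard argument from the theory of hermitian forms.

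\begin{lemma}
\label{lemma:witt}
Let $M$ be a finite-dimensional representation of a group $\Pi$ over $\Lambda$, and let $\chi:\Pi\to\R^\times$ be a character. Let $b$ be a non-degenerate $\pm$-hermitian form on $M$ with $b(gx,gy)=\chi(g)b(x,y)$. Assume that no composition factor $N$ of $M$ satisfies $\overline{N}\simeq N^\vee\otimes\chi$. Then $M$ has a $\Pi$-stable Lagrangian subspace.
\end{lemma}

\begin{proof}
Let $L$ be maximal among the stable subspaces with $L\subset L^\perp$. If $L^\perp/L\neq0$, it contains a simple submodule $N$. By maximality, $b$ does not vanish on $N$. It then induces an isomorphism $\overline{N}\simeq N^\vee\otimes\chi$, which is excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We construct, by induction on $k$, an admissible Hecke system $S$ of self-dual sheaves on $U_k$ extending the constant system on $U_2$. Assume $S$ is given on $U_k$. If $k=2s$, we take $(s,0)$-truncations, and apply Propositions \ref{prop:extension}(a) and \ref{prop:trunc}.

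Let $k=2s+1$ and put $\cF=\cH^s(i^*u_*S)$. This is a Kostant system, because $S$ is admissible. The pairings $\mu_\Gamma:S_\Gamma\otimes\overline{S_\Gamma}\to\omega$ form a morphism of Hecke systems. Indeed, for a Hecke map $g$, the two morphisms $g^*(S_\Gamma\otimes\overline{S_\Gamma})\to\omega$ to be compared agree on $U_2$, and Lemma \ref{lemma:unique} applies. Cup products commute with base change morphisms. Hence the form \eqref{eq:pairing} is a morphism of Hecke systems $\cF\otimes\overline{\cF}\to\cO_k$.

Let $k(P)=k$. By Corollary \ref{cor:orientation}, $\cF(P)$ carries a non-degenerate $(-1)^s$-hermitian form which $\bP(\Q)$ multiplies by $\delta_P^{-1}$. Suppose that a composition factor $N$ of $\cF(P)$ satisfies $\overline{N}\simeq N^\vee\otimes\delta_P^{-1}$. If $\Lambda=\C$, then $N$ is a Kostant module with $N^\dagger\simeq\overline{N}$, and $\bP$ satisfies (B) by Lemma \ref{lemma:AB}. If $\Lambda=\R$, every simple constituent of $N\otimes\C$ is isomorphic to $V$ or $\overline{V}$, for a single Kostant module $V$. Then $V^\dagger$ is isomorphic to $V$ or $\overline{V}$, and $\bP$ satisfies (A) or (B). In both cases this contradicts the hypothesis.

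By Lemma \ref{lemma:witt}, $\cF(P)$ has a $\bP(\Q)$-stable Lagrangian subspace. Remark \ref{rem:kostant}(b) turns these subspaces into a Kostant subsystem $\cL\subset\cF$, which is Lagrangian at each level. The $(s,\cL)$-truncations of $S$ are self-dual by Proposition \ref{prop:extension}(b). They form an admissible Hecke system by Proposition \ref{prop:trunc}. This completes the induction.
\end{proof}

\subsubsection{Two obstructions}
Let $\bP$ be a maximal parabolic $\Q$-subgroup. We call $\bP$ \emph{obstructed} if $\dim N_P=2s$ is even and $\HH^s(\fn_P,\R)$ has no $\Gamma_{L_P}$-stable Lagrangian subspace.

Let $\bM$ be the product of those $\Q$-simple factors of $\bL_P^\der$ whose group of real points is not compact. By Borel's density theorem \cite{Bo1}, $\Gamma_{L_P}\cap M$ is Zariski dense in $\bM$. Thus a $\Gamma_{L_P}$-stable Lagrangian $L$ is stable under $M$. As $\delta_P$ is trivial on $\bM$, we then have an exact sequence of $M$-modules
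\begin{equation}
\label{eq:lagr}
0\longrightarrow L\longrightarrow\HH^s(\fn_P,\R)\longrightarrow L^\vee\longrightarrow0.
\end{equation}

\begin{lemma}
\label{lemma:parity}
Let $V$ be a Kostant module for $\bP$ with $V^\dagger\simeq V$. Assume that $V_{|\bM}$ is irreducible, and that it occurs in no other Kostant module fixed by $\dagger$. Then $\bP$ is obstructed.
\end{lemma}

\begin{proof}
The $\bM$-module $E=V_{|\bM}$ is self-dual. So it has the same multiplicity in a Kostant module and in its image under $\dagger$. By \textbf{K1)} and the hypothesis, its multiplicity in $\HH^*(\fn_P,\C)$ is odd. By Poincar\'e duality, complementary degrees contribute equally. Hence $\dim N_P=2s$ is even, and the multiplicity of $E$ in $\HH^s(\fn_P,\C)$ is odd. The sequence \eqref{eq:lagr} would make it even.
\end{proof}

In the next lemma, $\bL_P$ acts on $\fn_P$ through a Levi subgroup of $\bP$.

\begin{lemma}
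\label{lemma:torus}
If $M$ contains a compact torus $T$ that fixes no non-zero vector of $\fn_P$, then $\bP$ is obstructed.
\end{lemma}

\begin{proof}
Choose an element of ${\rm Lie}\,T$ acting invertibly on $\fn_P$. Split $\fn_P^\vee\otimes\C=E^+\oplus E^-$ according to the sign of the imaginary part of its eigenvalues. Conjugation exchanges the summands, so they have the same dimension $s$. The weight of $T$ on $\bigwedge^sE^+$ occurs only once in the exterior algebra of $\fn_P^\vee\otimes\C$. It therefore has multiplicity one in $\HH^s(\fn_P,\C)$. Real representations of $T$ are self-dual, so \eqref{eq:lagr} would make all multiplicities even.
\end{proof}

\subsubsection{Finding an obstructed stratum}

\begin{proposition}
\label{prop:converse}
Assume one of the hypotheses of \emph{Theorem \ref{thm:main}(c)}. If \emph{(iii)} fails, then some maximal parabolic $\Q$-subgroup is obstructed.
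\end{proposition}

\begin{proof}
There are three cases. We will use that, if ${\rm rk}_\Q\,\bG\geq2$, the group $\bL_P^\der$ is $\Q$-isotropic for every maximal $\bP$.

\step{Part A} \emph{Some proper $\bP$ satisfies \emph{(A)}.} We may take $\bP$ maximal. We know that ${\rm rk}_\Q\,\bG\geq2$ or that $\bG$ has equal rank.

Suppose first that $\bH$ has type $D$ or $E$. By Lemma \ref{lemma:list}, $\bL_P^\der$ is $\Q$-simple. Choose a Kostant module $V_\lambda$ fixed by $\dagger$. We claim that $\bM=\bL_P^\der$. This is clear if ${\rm rk}_\Q\,\bG\geq2$. If $L_P^\der$ is compact, $c$ acts as $-w_I$ on the span of $I$, so $c\lambda=-w_I\lambda$ by Lemma \ref{lemma:AB}(a). Then $\bP$ satisfies (B), which is impossible in equal rank. This proves the claim. By Lemma \ref{lemma:AB}(a) again, a Kostant module fixed by $\dagger$ is determined by its restriction to $\bL_P^\der$. So Lemma \ref{lemma:parity} applies.

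Suppose next that $\bH$ has type $A_{n-1}$, with $n\geq3$. We choose the maximal subgroup $\bP$ anew, and mark some of its blocks.
\begin{itemize}
\item If $\bH$ is an inner form, $\bG$ does not have equal rank. So $\bH$ is isogenous to $\mathbf{SL}_m$ over a division algebra of degree $d$, with $m\geq3$. Take the blocks $(2d,n-2d)$ and mark the first.
\item If $\bH$ is an outer form, let $d$ and $e$ be as in Corollary \ref{cor:herm}. If $e\geq2$, take the blocks $(2d,n-4d,2d)$. If $e=1$, take $(d,n-2d,d)$; here $d$ is even by (A). Mark the first and the last block.
\end{itemize}
In each case the marked blocks have even size, and at most one block is unmarked. The marked blocks correspond to a $\Q$-simple factor $\bM'$ of $\bL_P^\der$. This factor is $\Q$-isotropic, except when $e=1$. In that case $\bG$ has equal rank, so $c$ exchanges the two marked blocks, and $M'$ is locally a product of copies of $SL_d(\C)$. Thus $\bM'\subset\bM$ in all cases.

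At each embedding of $F$, the parameter $\lambda$ of a Kostant module amounts to a distribution of the numbers $\frac{n-1}{2},\frac{n-3}{2},\dots,\frac{1-n}{2}$ among the blocks. The module is fixed by $\dagger$ if and only if every block receives a set stable under $x\mapsto-x$. Such a set is determined by its successive differences. So the Kostant modules fixed by $\dagger$ are distinguished by the type of their restriction to $\bM'$, which is isotypic. Now give the central segment of the above sequence to the unmarked block, and divide the rest into symmetric sets for the marked blocks. This is possible because their sizes are even. The resulting module is fixed by $\dagger$, and the unmarked factor of $\bL_P^\der$ acts trivially on it. It is therefore irreducible under $\bM'$, and Lemma \ref{lemma:parity} applies.

\step{Part B} \emph{No proper parabolic $\Q$-subgroup satisfies \emph{(A)}, and $F$ has a real place.} Then some proper $\bP$ satisfies (B). So $\bG$ does not have equal rank, and ${\rm rk}_\Q\,\bG\geq2$.

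Let $\sigma$ be any real embedding, and work in the corresponding copy of the root system. We have $c_\sigma\neq-w_0$ by \eqref{eq:B-real}. We also have $c_\sigma\neq1$, since otherwise (B) would imply (A). Hence $\bH$ has type $D_n$ with $n\geq4$ even. In suitable standard coordinates $\epsilon_1,\dots,\epsilon_n$, the automorphism $c_\sigma$ changes the sign of $\epsilon_n$. The fixed space of $w_0c_\sigma=-c_\sigma$ is $\R\epsilon_n$. By (B), the dominant weight $\delta_P$ is conjugate to a multiple of $\epsilon_n$. So it is a multiple of $\epsilon_1$.

It follows that $\bP$ is maximal, and that $\bL_P^\der$ comes from an absolutely almost simple $F$-group of type $D_{n-1}$. It is isotropic, so $\bM=\bL_P^\der$. At each embedding of $F$, it acts on $\fn_P$ by the vector representation, which has no zero weight. At each real embedding, $c_\sigma$ induces the non-trivial automorphism of $D_{n-1}$. This is $-w_I$, as $n-1$ is odd. So the corresponding factor of $M$ has a compact maximal torus. At each complex place, take the compact part of a maximal torus. The product of these tori satisfies the hypothesis of Lemma \ref{lemma:torus}.

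\step{Part C} \emph{$F$ has no real place.} Here ${\rm rk}_\Q\,\bG\geq3$. For every maximal $\bP$, the group $L_P^\der$ is complex, so $\bM=\bL_P^\der$. We work with the root system of $\bH$. A maximal $\bP$ corresponds to a Galois orbit $O$ of simple roots, the complement of $I$, and at least three orbits occur. Call $O$ \emph{bad} if some root is orthogonal to $I$. If $O$ is not bad, a maximal torus of $M$ has no zero weight on $\fn_P$, and Lemma \ref{lemma:torus} applies to its compact part. It suffices to see that at most two orbits are bad.

If a singleton $\{\alpha\}$ is bad, the fundamental weight of $\alpha$ is proportional to a dominant root. There are at most two dominant roots, which settles the case where all orbits are singletons. Otherwise the root system is simply laced, and at most one singleton is bad. Among the larger orbits, at most one is bad as well:
\begin{itemize}
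\item In type $D$, there is only one such orbit.
\item In type $A_{n-1}$, the blocks are $(a,n-2a,a)$. A root orthogonal to $I$ requires two blocks of size one, so $a=1$.
\item In type $E_6$, there are two such orbits, and one has $I$ of type $D_4$. It is not bad, because the roots orthogonal to a given root form a system $A_5$, which contains no $D_4$.
\end{itemize}
This finishes the proof.
\end{proof}

\subsubsection{Conclusion}
Let $\bP$ be maximal with $\dim N_P=2s$, so that $k(P)=2s+1$. The link of $X_P$ lies in the open stratum. Hence, for any self-dual sheaf $S$ on $U_{2s+1}$ with $\Lambda=\R$, the local system $\cH^s(i^*u_*S)$ on $X_P$ is given by the $\Gamma_{L_P}$-module
$$\HH^s(\Gamma_{N_P}\backslash N_P,\R)=\HH^s(\fn_P,\R),$$
and \eqref{eq:pairing} is the cup product. By Proposition \ref{prop:extension}(c), (i) implies (ii). Under the hypotheses of part (c) of the theorem, (ii) implies (iii) by Proposition \ref{prop:converse}. Together with part (a), this proves (c).

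For part (b), it remains to show that (ii) implies (i) in two cases: when ${\rm rk}_\Q\,\bG\leq1$, and when ${\rm rk}_\Q\,\bG=2$ and $F$ has no real place. In both, every stratum of odd codimension belongs to a maximal parabolic $\Q$-subgroup. This is clear in the first case. In the second, a proper $\bP$ that is not maximal has $r(P)=2$, and $N_P$ is a complex group, so $k(P)$ is even. Statement (ii) therefore supplies a Lagrangian local subsystem along every stratum of odd codimension. By Proposition \ref{prop:extension}(a) and (b), the constant sheaf on $\Gamma\backslash D$ extends step by step to a self-dual sheaf on $\hX_\Gamma$. Theorem \ref{thm:main} is proved. \qed

\end{document}
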